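# Incomplete melting of the Si(100) surface at arbitrary vacancy concentration and cell size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a 4×4 cell have indicated that Si(100) premelts when a quarter of its top layer is missing, but not when the layer is complete. We determine analytically how this effect depends on the vacancy concentration $c$ and the cell side $L$. For short-ranged many-body and tight-binding models, we prove that the temperature window in which only the vacancy surface is melted is at most of order $1/L$ in a slab converged in thickness. An imposed concentration of mobile vacancies therefore cannot cause equilibrium premelting of a macroscopic surface. In a sharp-interface model we find the $1/L$ term exactly for every $c$. It gives superheating of the defect-free surface, an intermediate melt-pool state, and an explicit threshold concentration. We also prove that a lattice model obeys this law when its line tensions are large.

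## I. Introduction

The Si(100) surface loses its order well below the bulk melting point. Reflection electron microscopy shows a proliferation of holes above 1400 K [1], and photoelectron diffraction indicates a disordered film about two layers thick [2]. Whether the first effect causes the second is the subject of this paper.

Stokbro *et al.* [3] proposed that it does. In their tight-binding simulations, with 16 atoms per layer, a surface with 25% vacancies formed a liquid bilayer 100 K below the bulk melting point, while the complete surface stayed ordered. They studied one concentration and one cell size, and noted that the result could not be carried over to low concentrations. A similar film had been found on Ge(111) [4]. Recent simulations with machine-learning potentials address how the melting of silicon films depends on their thickness [5].

Fixing the number of atoms is known to affect interfacial transitions. It causes phase separation on Lennard-Jones surfaces above preroughening [6], which motivated grand-canonical surface simulations [7]. At grain boundaries the number of added atoms sets the area fractions of coexisting phases [8]. These are the closest earlier results known to us. They do not bound the shift of a melting temperature or give its dependence on coverage.

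Here we obtain both. The bound is a finite-size form of the classical convexity of the free energy [9], and assumes nothing about the surface structure. The coverage dependence builds on the two-phase theory of droplets and strips [10,11] and of fields of order $1/L$ [12]. The new difficulty is that each surface phase recurs at every height, so infinitely many phases compete. No new simulations are reported.

## II. Technical Details

Lengths are in units of the surface lattice constant, and $\beta=1/k_BT$. The cell is laterally periodic, with $L^2$ atoms in a complete layer. We use three descriptions.

**Atomistic slab.** The atoms move continuously in a box of height $h$. The box is divided into $K$ small cubes, of side 0.5 Å say, each holding at most one atom. This excludes only unphysically close pairs. The energy $U$ contains one or both of the following terms.

1. A sum of bounded site energies, each depending on the position of one atom and of its neighbours within a cutoff $r_c$. This covers Stillinger–Weber, Tersoff and local machine-learning potentials once their repulsive cores are capped. It also allows a fixed substrate.
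2. An orthogonal tight-binding band energy, $\min\{\mathrm{Tr}\,P\hat H:\ 0\le P\le1,\ \mathrm{Tr}\,P=4N\}$, for $N$ atoms with a fixed number of spin orbitals each. The matrix elements of $\hat H$ are bounded, vanish beyond $r_c$, and depend only on atoms within $r_c$.

Let $Z(N)$ be the canonical partition function, $F(N)=-k_BT\ln Z(N)$, and $F_m=F(mL^2)$. For $0\le c\le1$ with $cL^2$ an integer, define

$$V_m(c)=F\big((m-c)L^2\big)-(1-c)F_m-cF_{m-1},\qquad \Delta_m=F_{m+1}-2F_m+F_{m-1}.\tag{1}$$

Thus $V_m$ is the excess free energy of the vacancy slab over defect-free slabs. The quantity $\Delta_m$ measures convergence in thickness: it vanishes when $F_m$ is a bulk term plus a surface term. Note that $c$ is the net deficit of atoms. Thermal vacancy–adatom pairs are included at every $c$.

**Sharp-interface model.** Suppose that a surface free to exchange atoms with the bulk has a first-order transition at $T_F$ from a dry to an incompletely melted phase, with entropy gain $\sigma$ per site. Label each patch of surface by its *level* $u$, its deficit of atoms in monolayers. Dry terraces have integer levels. A liquid film need not contain a whole number of layers, so melted terraces have levels in $\mathbb Z+\delta$, where we take $0<\delta<1$.

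There are four elementary boundaries:

| Boundary | Levels | Line tension |
|---|---|---|
| dry step | $n,\ n+1$ | $\tau$ |
| step under the film | $n+\delta,\ n+1+\delta$ | $\tau_b$ |
| film edge | $n,\ n+\delta$ | $\tau_1$ |
| film edge | $n+\delta,\ n+1$ | $\tau_2$ |

The tensions are positive. The triples $(\tau,\tau_1,\tau_2)$ and $(\tau_b,\tau_1,\tau_2)$ obey the triangle inequalities, since a boundary would otherwise split. The tension $d(s,s')$ between any two levels is that of the cheapest chain of elementary boundaries.

Rescale the cell to the unit torus. A pattern with finitely many levels and melted area fraction $f$ has excess free energy $L\mathcal E$, where

$$\mathcal E=\sum_{s<s'}d(s,s')\,\ell(s,s')+tf,\qquad t=L\sigma(T_F-T).\tag{2}$$

Here $\ell(s,s')$ is the length of the boundary between the two levels. Conservation of atoms requires the mean of $u$ to be $c$.

Length is either Euclidean ($w=2\sqrt\pi$) or the lattice length $|dx|+|dy|$ ($w=4$). The least perimeter of a region of area $x$ is

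$$I(x)=\min\{w\sqrt x,\ 2,\ w\sqrt{1-x}\}.\tag{3}$$

It is attained by a disc or square, a strip, or the complement of a disc or square [13]. The function $I$ is concave, with $I(x)=I(1-x)$ and $I(0)=0$. Hence

$$I(\lambda y+\lambda')\ge\lambda I(y)\qquad(\lambda,\lambda'\ge0,\ \lambda+\lambda'\le1).\tag{4}$$

This model omits the alternating step anisotropy of Si(100) and the elastic interaction of steps [14]. The atomistic description includes both.

**Lattice model.** Each site $x$ of the periodic $L\times L$ lattice carries a level $u_x$. We take $\tau_b=\tau$ and

$$\mathcal H=\mathcal H_0+Ltf,\qquad \mathcal H_0=\sum_{\langle xy\rangle}d(u_x,u_y).\tag{5}$$

The partition function $\mathcal Z(c,t)$ is restricted to $cL^2\le\sum_xu_x<cL^2+1$.

## III. Results

We first bound the vacancy effect in the atomistic slab. We then find its form in the sharp-interface model, and finally show that this form survives thermal fluctuations.

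**Theorem 1.** *There are constants $B$ and $b$, depending only on the model, with the following properties. Put $C=BLh+2k_BT\ln K$. For every $T$ and $c$, and every $m\ge1$ with $(m+1)L^2\le K$,*

$$-c\Delta_m-2C\le V_m(c)\le C.\tag{6}$$

*If $M\ge1$ and $K\ge2(2M+1)L^2$, then also*

$$\frac1M\sum_{m=M+1}^{2M}\max_c\frac{|V_m(c)|}{L^2}\le\frac{2b+k_BT\ln6}{M}+\frac{3C}{L^2}.\tag{7}$$

*Proof.* The idea is to exchange a strip between two copies of the slab. Order the cubes lexicographically, with a lateral coordinate first, and let $A$ be an interval in this order. Given configurations $X,Y$, let $X',Y'$ result from exchanging the contents of $A$. The boundary of $A$ lies along two vertical sheets, so only $O(Lh)$ cubes are within $2r_c$ of it. The site energies of all other atoms are merely permuted.

For the band energy take minimizing matrices $P_X,P_Y$. Let $q_X(A)$ be the number of electrons in $A$ minus four per atom, and set $q=0$ if there is no band term. Delete the matrix elements that connect $A$ to its complement, and exchange the $A$ blocks. This gives trial matrices for $X'$ and $Y'$ that lie between 0 and 1. Since $|P_{ij}|\le1$, their total energy differs from the original by $O(Lh)$.

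The traces of the trial matrices are wrong by $\pm[q_Y(A)-q_X(A)]$. Mixing with the matrix 0 or 1 corrects this at a cost of at most $\|\hat H\|$ per electron, and $\|\hat H\|$ is uniformly bounded. So for a constant $B_0$,

$$U(X')+U(Y')\le U(X)+U(Y)+B_0\big(Lh+|q_Y(A)-q_X(A)|\big).\tag{8}$$

Now let $X$ have $N-k$ atoms and $Y$ have $N+k$. By the Hobby–Rice theorem [15], for any two integrable functions on an interval there is a subinterval that carries half the integral of each. Apply it to the differences of occupation and of charge between $Y$ and $X$, viewed as step functions on the ordered cubes. Their integrals are $2k$ and 0.

The subinterval contains at most two incomplete cubes. Each has occupation difference 0 or $\pm1$, and their joint contribution is an integer. We can therefore include or drop each of them whole, keeping the occupation difference equal to $k$. For the resulting $A$ the charge difference is $O(1)$, and both $X'$ and $Y'$ have $N$ atoms.

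For fixed $A$ the exchange preserves phase-space volume, and there are at most $K^2$ intervals. Hence $Z(N-k)Z(N+k)\le K^2e^{\beta BLh}Z(N)^2$, or

$$2F(N)\le F(N-k)+F(N+k)+C.\tag{9}$$

On any range $[N_1,N_2]$ let $G$ be $F$ minus its chord, and let $G$ be largest at $N^*$. Apply (9) at $N^*$, with $k$ the distance to the nearer endpoint. This gives $2G(N^*)\le G(N^*)+C$. Thus $F$ exceeds none of its chords by more than $C$.

The chord from $m-1$ to $m$ layers gives the upper bound in (6). The chord from $m-c$ to $m+1$ layers gives

$$(1+c)F_m\le F\big((m-c)L^2\big)+cF_{m+1}+(1+c)C,$$

which implies the lower bound.

Adding one atom changes $U$ by at most a constant $b$. For the band term this follows by extending or restricting $P$ and correcting its trace as above. Counting insertions into empty cubes of volume $v$ then gives

$$\left|F(N+1)-F(N)-k_BT\ln\frac{N+1}{(K-N)v}\right|\le b,$$

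where $v$ is measured in units of the cubed thermal wavelength. For $ML^2\le N<(2M+1)L^2$ the argument of the logarithm varies by at most a factor 6. Therefore

$$\sum_{m=M+1}^{2M}\Delta_m=(F_{2M+1}-F_{2M})-(F_{M+1}-F_M)\le(2b+k_BT\ln6)L^2.$$

By (9), $\Delta_m\ge-C$, so (6) gives $|V_m|\le\Delta_m+3C$. Summing proves (7). ∎

The excess entropy of the vacancy slab is $-\partial V_m/\partial T$. Suppose that throughout $T_1<T<T_2$ the vacancy surface is melted and the defect-free surfaces are not, so that this entropy is at least $\sigma L^2$ for some $\sigma>0$. Integrating and using (6) gives

$$T_2-T_1\le\frac{3C+c\Delta_m}{\sigma L^2},\tag{10}$$

with the right side evaluated at $T_2$. For a slab converged in thickness **the window is $O(1/L)$, uniformly in $c$**.

The disappearance of the window does not rest on assuming such convergence. Take $h\propto M$ and let $M\to\infty$ with $M/L\to0$. The right side of (7) then vanishes. No fixed window, with fixed $\sigma$, can persist for even a positive fraction of the thicknesses.

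We next calculate the $1/L$ term.

**Theorem 2.** *The minimum $E(c,t)$ of (2) is attained with at most two levels:*

$$E(c,t)=\min_{s\le c\le s',\ s<s'}\left[d(s,s')\,I\!\left(\frac{c-s}{s'-s}\right)+tf\right],\tag{11}$$

*where $f$ follows from the lever rule. If $\tau_b=\tau$ and $0\le c\le\delta$, then*

$$E(c,t)=\min\Big\{\tau I(c),\ \ \tau_1I(c/\delta)+tc/\delta,\ \ \tau I(\delta-c)+t\Big\}.\tag{12}$$

*For $\delta\le c\le1$, replace $(c,\delta,\tau_1)$ by $(1-c,1-\delta,\tau_2)$.*

The three terms describe a dry surface with a vacancy island, a melt pool that absorbs all the vacancies, and a fully melted surface with a buried island.

*Proof.* The levels and elementary boundaries form a triangular ladder, with the dry levels on one rail and the melted levels on the other. Take a finite section that contains the levels of the pattern and the shortest paths between them. It is outerplanar, meaning that it can be drawn without crossings with all vertices on the outer face.

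By the Okamura–Seymour theorem [16], the shortest-path distance of a weighted outerplanar graph is a nonnegative combination of cuts:

$$d(s,s')=\sum_\Gamma\omega_\Gamma\,|1_\Gamma(s)-1_\Gamma(s')|,\qquad\omega_\Gamma\ge0,$$

where $\Gamma$ runs over sets of levels. Let $p_s$ be the area at level $s$. Then

$$\mathcal E=\sum_\Gamma\omega_\Gamma\,\mathrm{Per}\{u\in\Gamma\}+tf\ \ge\ \sum_\Gamma\omega_\Gamma\,I\Big(\sum_{s\in\Gamma}p_s\Big)+tf.$$

The right side is concave in $p$. Its minimum on the polytope $p\ge0$, $\sum p_s=1$, $\sum sp_s=c$ is therefore at a vertex, where at most two $p_s$ are nonzero. There it equals the bracket in (11), which the optimal shapes of (3) attain. The minimum over pairs exists because the cost of a state with two occupied levels diverges with $s'-s$.

Now let $\tau_b=\tau$ and $0\le c\le\delta$. We show that every pair costs at least a weighted mean of the three terms in (12). Below, $i,j\ge0$ are integers, $n=i+j+1$, and the values of $d$ follow from the triangle inequalities.

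(a) The pairs $(-i,1+j)$ and $(\delta-1-i,\delta+j)$ have $d=n\tau$. The argument of $I$ is $(y+i)/n$, with $y=c$ and $y=1-\delta+c$ respectively. By (4) the boundary cost is at least $\tau I(y)$, which gives the first and third terms.

(b) The pair $(-i,\delta+j)$ has $d=\tau_1+(i+j)\tau$ and $f=(c+i)/z$, where $z=\delta+i+j$. The weights $j/z,\ \delta/z,\ i/z$ on the three terms reproduce $f$. By (4),

$$I(f)\ge\frac\delta zI(c/\delta),\qquad I(f)\ge\frac{I(c)}z\ \ (j\ge1),\qquad I(1-f)\ge\frac{I(\delta-c)}z\ \ (i\ge1).$$

Multiplying by $\tau_1$, $j\tau$ and $i\tau$ and adding gives the claim.

(c) The pair $(\delta-1-i,1+j)$ has $d=\tau_2+n\tau$ and $f=(1+j-c)/(n+1-\delta)$. Thus $nf=j+y$, with $y=(1-f)(1-c)+f(\delta-c)$. By (4) and concavity,

$$nI(f)\ge I(y)\ge(1-f)I(c)+fI(\delta-c),$$

so the weights $1-f,\ 0,\ f$ suffice.

The reflection $u\to1-u$ gives the range $\delta\le c\le1$. ∎

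We now read the melting temperatures $T=T_F-t/(L\sigma)$ from (12). At $c=0$ and $c=\delta$ they are

$$T(0)=T_F+\frac{\tau I(\delta)}{L\sigma},\qquad T(\delta)=T_F-\frac{\tau I(\delta)}{L\sigma}.\tag{13}$$

The defect-free surface is superheated even in full equilibrium, because it must create a step in order to melt. At $c=\delta$, melting removes a step. The mean of the two temperatures gives $T_F$ with no $1/L$ error.

For $0<c<\delta$ define

$$t_1=\frac{\tau I(c)-\tau_1I(c/\delta)}{c/\delta},\qquad t_2=\frac{\tau_1I(c/\delta)-\tau I(\delta-c)}{1-c/\delta}.\tag{14}$$

If $t_1>t_2$, melting has two stages. On heating, a pool of area $c/\delta$ appears at $t_1$, and the rest of the surface melts at $t_2$. Otherwise the whole surface melts at $t=\tau[I(c)-I(\delta-c)]$.

Melting therefore starts below $T_F$ exactly when $\tau_1I(c/\delta)<\tau I(c)$ or $I(\delta-c)<I(c)$. Take $\delta\le1/2$. The second condition is then $c>\delta/2$. For $c\le\delta/2$ the first reads $\tau_1\min\{w\sqrt{c/\delta},2\}<\tau w\sqrt c$. Within $0<c\le\delta$, the threshold concentration is thus

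$$c^*=\begin{cases}0,&\tau_1<\tau\sqrt\delta,\\[2pt] \min\{\delta/2,\ (2\tau_1/w\tau)^2\},&\tau_1\ge\tau\sqrt\delta.\end{cases}\tag{15}$$

For isotropic boundaries it is either zero or between $\delta/\pi$ and $\delta/2$. When it is zero, the pool appears at small $c$ when

$$T_F-T=\frac{w\sqrt\delta\,(\tau\sqrt\delta-\tau_1)}{\sigma\sqrt{cL^2}}.\tag{16}$$

This depends on the number of vacancies, $cL^2$, and not on their concentration. These formulas refer to fixed $c$ and large $L$, where the vacancies condense rather than dissolve [17].

We now include thermal fluctuations.

**Theorem 3.** *In the lattice model, fix $c$, $t$ and $\epsilon>0$, and take $w=4$. For each sufficiently large $\beta$, and then all sufficiently large $L$,*

$$\left|-\frac1{\beta L}\ln\frac{\mathcal Z(c,t)}{\mathcal Z_0}-E(c,t)\right|\le\epsilon,\tag{17}$$

*where $\mathcal Z_0$ is independent of $c$ and $t$. If $E$ is differentiable in $t$ at this point, then $|f-\partial E/\partial t|\le\epsilon$ except with probability exponentially small in $L$.*

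*Proof.* We use Peierls contours, separated into small and large ones as in Ref. [11]. With $\tau_0=\min(\tau,\tau_1,\tau_2)$, distinct levels satisfy $d(s,s')\ge\tau_0\max(1,|s-s'|)$.

*Contours.* The maps $u\to u+n$ and $u\to\delta+n-u$ form a group that preserves $d$. Exactly one of them, $g_s$, sends 0 to a given level $s$. Label the oriented bond $xy$ by $g_{u_x}^{-1}(u_y)$. The labels determine the configuration up to one global map, and at most two choices of that map satisfy the constraint on $\sum u_x$.

A contour $\gamma$ is a connected component of the dual edges that separate unequal levels, together with their labels. Let $e(\gamma)$ be its energy. The number of shapes grows at most exponentially with the number $n$ of edges, and the sum over each nonzero label is arbitrarily small at large inverse temperature. We can therefore fix $\kappa$ such that $\sum e^{-\kappa e(\gamma)}\le e^{-n}$, where the sum is over $n$-edge contours through a given point.

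Call a contour small if it fits in a square of side $L^{1/4}$. It then encloses $a(\gamma)\le\sqrt L$ sites and no large contour. The sum of $e^{-\kappa\sum e(\gamma)}$ over all families of large contours is at most $\exp(L^2\sum_{n>L^{1/4}}e^{-n})\le2$ for large $L$.

Erase the small contours, innermost first, by filling each with the level that surrounds it. No other label changes. The resulting configuration $\bar u$ obeys

$$\sum_xd(u_x,\bar u_x)\le\tau_0W,\qquad W=\sum_{\gamma\ \rm small}W_\gamma,\qquad W_\gamma=a(\gamma)e(\gamma)/\tau_0.$$

So erasure changes both $\sum u_x$ and the number of melted sites by at most $W$.

*Small contours.* Let $\mathcal Z_0$ be the sum of $e^{-\beta\mathcal H_0(v)}$ over configurations $v$ with $\bar v\equiv0$. These correspond one to one to families of disjoint small contours. In this ensemble any given contours are all present with probability at most $\prod e^{-\beta e(\gamma)}$.

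Put $\eta=\sum W_\gamma e^{-(\beta-\kappa)e(\gamma)}$, summed over the finite contours through a point of the infinite lattice. Then $\eta\to0$ as $\beta\to\infty$, and $\langle W\rangle\le\eta L^2$. With $\lambda=L^{-3/4}$ and $L$ large, small contours have $\lambda W_\gamma\le\kappa e(\gamma)$. Hence

$$\langle e^{\lambda W}\rangle\le\prod_\gamma\left[1+(e^{\lambda W_\gamma}-1)e^{-\beta e(\gamma)}\right]\le e^{\lambda\eta L^2}.$$

The probability that $W>2\eta L^2$ is thus at most $e^{-\eta L^{5/4}}$.

*Upper bound on $\mathcal Z$.* Sum over the small and large contours independently. Configurations with $W>2\eta L^2$ contribute at most $4\mathcal Z_0e^{\beta|t|L-\eta L^{5/4}}$, which is negligible.

For the others, $\bar u$ is a pattern whose mean $c'$ is within $3\eta$ of $c$ and whose melted fraction $\bar f$ is within $2\eta$ of $f$. With $\theta=1-\kappa/\beta$, Theorem 2 gives $\theta\mathcal H_0(\bar u)+Lt\bar f\ge L\theta E(c',t/\theta)$. These configurations therefore contribute at most

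$$4\mathcal Z_0\exp\Big\{-\beta L\Big[\theta\min_{|c'-c|\le3\eta}E(c',t/\theta)-2\eta|t|\Big]\Big\}.$$

By (12), $E$ is continuous when extended periodically in $c$. So the bracket tends to $E(c,t)$ as $\beta\to\infty$.

*Lower bound on $\mathcal Z$.* Take a minimizing pair $(s,s')$ and a lattice approximation $\Lambda$ to its optimal region. Given $v$ from the small-contour ensemble, set $u_x=g_{s'}(v_x)$ in $\Lambda$ and $u_x=g_s(v_x)$ outside.

Only bonds across the boundary of $\Lambda$ change energy, and each costs at most $d(s,s')+d(0,v_x)+d(0,v_y)$. Translation invariance gives $\langle d(0,v_x)\rangle\le\tau_0\eta$. By Markov's inequality and the tail bound above, with probability at least 1/2 the last two terms sum to $O(\eta L)$ and $W\le2\eta L^2$. For such $v$, the mean level and the melted fraction are within $O(\eta)$ of their target values.

Meet the constraint by adding $+1$ or $-1$ on a prescribed, nearly square block of $k=O(\eta L^2)$ sites. This costs $O(\sqrt\eta L)$ and leaves $f$ unchanged. For given $k$ and sign, the map from $v$ is injective. Therefore

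$$\mathcal Z\ge\frac{\mathcal Z_0}{4L^2+2}\exp\{-\beta L[E(c,t)+O(\sqrt\eta)]\},$$

which completes the proof of (17).

*Melted fraction.* At a point of differentiability $E$ is linear on some interval $[t-r,t+r]$, with slope $f^*$. The exponential Markov inequality gives

$$\mathrm{Prob}[\pm(f-f^*)>\epsilon]\le e^{-\beta Lr(\epsilon\pm f^*)}\,\frac{\mathcal Z(c,t\mp r)}{\mathcal Z(c,t)}.$$

By (17) with accuracy $r\epsilon/4$, this is at most $e^{-\beta Lr\epsilon/2}$. ∎

We finally relate these results to the simulation of Ref. [3], in which each face of the slab kept its own atoms. Both of its observations follow from (13) and (14) whenever the bulk melting point lies between the melting temperature at $c=1/4$ and $T(0)$. In a large cell these two temperatures merge, so either both surfaces premelt or neither does. Our results are thus compatible with the simulation data, but exclude their extrapolation to a vacancy-controlled equilibrium transition.

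## IV. Comparison with experiments

The constant $B$ in Theorem 1 is too crude for numerical use. A practical bound follows from (2), and it holds for arbitrary nonnegative, anisotropic line tensions. A pattern with melted fraction $f$ costs at least $Ltf$. A dry surface can instead collect all its vacancies in a trench parallel to the dimer rows. This trench is bounded by two $S_A$ steps of tension $\tau_A$, and costs $2\tau_AL$. Hence the melted pattern can be stable only if

$$T_F-T\le\frac{2\tau_A}{fL\sigma}.\tag{18}$$

Scanning tunnelling microscopy gives an $S_A$ step energy of about 0.028 eV per edge atom [18]. The latent heat in Ref. [3], about 3 eV for 16 sites at 1550 K, gives $\sigma\approx1.2\times10^{-4}$ eV/K. The right side of (18) is then about $460\,\mathrm K/(fL)$.

For complete melting of the surface and $L=4$ this is about 115 K, comparable to the whole effect reported in Ref. [3]. For a region 100 nm wide it is about 2 K. These are estimates, since $L=4$ is not asymptotic and $\sigma$ is known only roughly. Step free energies also fall on heating [19], which lowers the bound. If the surface is rough the sharp-interface model does not apply, but Theorem 1 still does.

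The experiments [1,2] involve sublimation, so applying an equilibrium result requires the vacancies to redistribute faster than they are created. With the film diffusion constant of Ref. [3], $2.1\times10^{-5}$ cm²/s, an atom crosses 100 nm in about a microsecond, whereas desorption takes seconds. This supports local equilibrium but does not prove it. If local equilibrium holds, the disordered bilayer of Ref. [2] is an intrinsic state of Si(100), and the loss of atoms seen in Ref. [1] shifts its onset by a few kelvin at most. Vacancies pinned by impurities are outside our treatment.

The results can be tested with any local silicon potential. The difference between the melting temperatures at $c=0$ and $c=1/4$ should fall at least as fast as $1/L$. Where a melt pool occurs, its area $c/\delta$ measures $\delta$.

## V. Summary

For short-ranged atomistic and tight-binding models, we have proved that an imposed vacancy concentration shifts equilibrium surface melting by at most order $1/L$ in a slab converged in thickness. In a sharp-interface model we have found this shift for all concentrations, including the superheating of the complete surface, the melt-pool state and the threshold concentration. A lattice model with large line tensions obeys the same law. We have not determined $T_F$, $\delta$ or the film-edge tensions of real silicon. Equations (13) and (14) show how they enter simulations at fixed atom number.
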